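\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\dd}{\textsl{d}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
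\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sing}{{\sf sing}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Variable shifts and geodesic flows]{Variable argument shifts and integrable geodesic flows on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact simple Lie group and $H\subset G$ a closed connected subgroup. Bolsinov and
Jovanovi\'c conjectured that the geodesic flow of the normal metric on $G/H$ has a complete family of
commuting integrals that are polynomial in momenta. We prove the version of this conjecture with
rational integrals whenever $\dim H<\rk G$, for every embedding of $H$. Thus, for a given $H$, only
finitely many groups $G$ are left. The integrals are shifts of invariants along a direction that depends
on the point, and their denominators are powers of one explicit determinant. The polynomial conjecture
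itself is not settled here. We also prove the converse of Taimanov's theorem: every finitely generated
virtually abelian group is the fundamental group of a closed manifold with an analytically integrable
geodesic flow.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{}
Throughout, $G$ is a compact connected Lie group, $H\subset G$ is a closed subgroup, and $(\,\,,\,)$ is an
invariant scalar product on $\g=\mathsf{Lie}(G)$. We put $\me=\h^\perp$ and
$\bb(\g)=\frac12(\dim\g+\rk\g)$. The scalar product induces a {\it normal metric\/} on $G/H$.
Bolsinov and Jovanovi\'c proved that its geodesic flow is integrable in the non-commutative sense by
integrals polynomial in momenta, and in the Liouville sense by $C^\infty$ integrals~\cite{bj01,bj03}.
Following Mishchenko and Fomenko~\cite{mf2}, they conjectured that the commuting integrals can also be
taken polynomial~\cite{bj04}. What is missing is a sufficiently large Poisson commutative subalgebra of
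$\BR[\me]^H$. The parallel problem for $\BR[\g]^H$ is discussed in~\cite[Sect.~4]{jsv}
and~\cite[Sect.~4]{y}. Three sources of commuting invariants are relevant to us.

{\bf I.} If $G/H$ is spherical or has complexity one, then the Noether integrals together with at most one
invariant suffice~\cite{th,my,ms}. Vinberg and Yakimova extended this to Hamiltonian actions of
corank $\le 2$ of arbitrary algebraic groups, allowing rational functions~\cite{vy}.

{\bf II.} For $a\in\g$, the shifted invariants $F(x+sa)$, where $F\in\BR[\g]^G$, commute~\cite{mf1}. They
are $H$-invariant if $H$ fixes $a$. This method and its analogues for involutions settle the conjecture
for adjoint orbits and for several series of spaces built from centralisers and symmetric subgroups,
see~\cite{bj04,mp,dgj,jo,lp}.

{\bf III.} Let $\te$ be a Cartan subalgebra. Panyushev and Yakimova~\cite{py} showed that the
bi-homogeneous components of the invariants with respect to $\g=\te\oplus\te^\perp$ generate a Poisson
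commutative algebra of transcendence degree $\bb(\g)$. These components are the coefficients of
$F(x+sx_\te)$. Thus the direction of the shift depends on the point, while the differentials at each point
are still those of an ordinary shift~\cite[Lemma~3.1]{py}. The gain is invariance under the normaliser of
$\te$, a group that fixes no direction in $\te$ if $\g$ is semisimple.

\subsection{}
A typical subgroup, such as the image of a large irreducible representation, is out of reach of {\bf I}
and {\bf II}. The complexity is large, no vector of $\g$ is fixed, and, apart from the classical groups, there
is usually no connected intermediate subgroup~\cite{dy}. As far as we know, Liouville integrability has
been open for such spaces even if rational integrals are allowed.

The idea in {\bf III} is well suited to this situation, because a variable shift needs no fixed vector. The
obvious choice, the shift along $x_\h$, fails for non-abelian $\h$ in general~\cite[Example~2.3]{py}. We
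define the direction $\alpha(x)\in\h$ instead by the linear system
\[
     (\alpha(x),\dd_xF_j)=c_j ,
\]
where the $F_j$ are $\dim\h$ of the basic invariants of $\g$ and the $c_j$ are constants. There are
$\rk\g$ basic invariants, and this is the origin of the restriction on $\dim H$ below. Exchanging parameters
with values of integrals is known as the {\it St\"ackel transform\/}~\cite{hgdr,bkm,sb}. Shifts over a field
of functions also occur in Sadetov's theorem, see~\cite{bo12}. The new points are that the St\"ackel
transform of a family of shifts is rational and $H$-equivariant, and that it stays complete on $\me$.

\begin{df}
A geodesic flow on an $n$-dimensional manifold is {\it rationally integrable\/} if it has $n$ commuting
integrals, independent on a dense open set, each of which is a quotient of two real-analytic functions
polynomial in momenta. It is {\it polynomially integrable\/} if no denominators are needed.
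\end{df}

We prove the following.
\begin{itemize}
\item[\sf 1)] If $G$ is simple, $H$ is connected, and $\dim H<\rk G$, then the normal geodesic flow on
$G/H$ is rationally integrable. The same holds if $H$ is finite and $|H|\le\rk G$
(Corollary~\ref{cor:main}).
\item[\sf 2)] For the same connected $H$, the field $\BR(\g)^H$ contains a Poisson commutative subfield of
transcendence degree $\bb(\g)-\bb(\h)+\rk\h$ (Corollary~\ref{cor:field}).
\item[\sf 3)] For an arbitrary $G/H$ and all large $N$, the manifold $G/H\times SU(N)$ has a normal
homogeneous metric with a rationally integrable geodesic flow (Corollary~\ref{cor:stable}).
\item[\sf 4)] The fundamental groups of closed manifolds with analytically integrable geodesic flows are
exactly the finitely generated virtually abelian groups (Theorem~\ref{thm:pi}). The necessity is due to
Taimanov~\cite{ta}.
\end{itemize}
Result {\sf 1)} falls short of the conjecture of~\cite{bj04} in two ways: the dimension of $H$ is
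restricted, and the integrals have poles. Remark~\ref{rem:poles} shows that the poles are inherent in the
method.

\section{Preliminaries on shifts and geodesic flows}
\label{sect:prelim}

\noindent
We identify $\g^*$ with $\g$, so that the differential $\dd_xf$ of a function on $\g$ is an element of $\g$.
With $\hat x(\xi,\eta)=(x,[\xi,\eta])$, the Lie--Poisson bracket is $\{f,f'\}(x)=\hat x(\dd_xf,\dd_xf')$.
The kernel of $\hat x$ is the centraliser $\g^x=[\g,x]^\perp$. For an algebra $A$ of functions, $\dd_xA$ is
the span of their differentials at $x$.

Put $l=\rk\g$ and fix homogeneous free generators $F_1,\dots,F_l$ of $\BR[\g]^G$. An element
$x\in\g_\BC$ is {\it regular\/} if $\dim\g_\BC^x=l$, and the other elements form the set $\g_\sing\subset\g_\BC$.
The same notation is used for other reductive Lie algebras. We need two results of Kostant~\cite{ko}.
\begin{itemize}
\item[\sf (K1)] The vectors $\dd_xF_j$ lie in the centre of $\g_\BC^x$. They form a basis of $\g_\BC^x$ if
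$x$ is regular.
\item[\sf (K2)] The set $\g_\sing$ has codimension at least $3$.
\end{itemize}
A real vector space is Zariski dense in its complexification, so generic conditions can always be met at real
points.

\subsection{Shifts along a singular element}
Let $a\in\g$, let $\pi_a$ be the orthogonal projection onto $\el=\g^a$, and let $b\in\el$. Denote by
$\cF_{a,b}$ the algebra generated by the coefficients of the following polynomials in $s$:
\begin{equation}\label{eq:shifts}
     F_j(x+sa),\qquad F_j(\pi_a(x)+sb)\qquad (1\le j\le l).
\end{equation}
The next lemma is an instance of Bolsinov's completeness criterion~\cite{bo91}, cf.~\cite{jsv}. We
include a proof, since it is needed at a prescribed point.

\begin{lm}\label{lm:shift}
{\sf (i)} The algebra $\cF_{a,b}$ is Poisson commutative.

{\sf (ii)} Suppose that $b$ is regular in $\g$, the line $x+\BC a$ does not meet $\g_\sing$, and the line
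$\pi_a(x)+\BC b$ does not meet $\el_\sing$. Then $\dim\dd_x\cF_{a,b}=\bb(\g)$.
\end{lm}
\begin{proof}
Put $y=\pi_a(x)$. Since $a$ centralises $y+sb$, we have $\dd_{y+sb}F_j\in\el$ by {\sf (K1)}. Hence
$\dd_x\cF_{a,b}=K+K'$, where $K$ is spanned by the vectors $\dd_{x+sa}F_j$ and $K'\subset\el$ by the
vectors $\dd_{y+sb}F_j$, with $s\in\BR$.

{\sf (i)} If $s\ne s'$, then $\hat x$ is a linear combination of $\hat x+s\hat a$ and $\hat x+s'\hat a$. So
$\hat x(\dd_{x+sa}F_i,\dd_{x+s'a}F_j)=0$, and by continuity this holds for $s=s'$ too. Thus $K$ is
isotropic. The forms $\hat x$ and $\hat y$ agree on $\el$, so the same argument applies to $K'$. Finally, if
$\xi\in\g^{x+sa}$ and $\eta\in\el$, then $\hat x(\xi,\eta)=-s\hat a(\xi,\eta)=0$.

{\sf (ii)} We use the Jordan--Kronecker theorem~\cite{tho}. A complex space with two skew forms $A,B$ is a
direct sum, orthogonal for both forms, of blocks of two kinds.
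\begin{itemize}
\item A {\it Kronecker block\/} has dimension $2k+1$, $k\ge0$. Each form $\lambda A+\mu B$ with
$(\lambda,\mu)\ne0$ has a one-dimensional kernel on it. All these kernels lie in one $(k+1)$-dimensional
subspace, which is spanned by the kernels for any infinite set of ratios $\lambda:\mu$.
\item A {\it Jordan block\/} has dimension $2k$, $k\ge1$. Exactly one ratio gives a degenerate form. Its
kernel is two-dimensional, and for $k>1$ it is isotropic for $A$ and $B$.
\end{itemize}
Every non-trivial combination of $\hat y$ and $\hat b$ has corank $l$ on $\el_\BC$. So this pair has $l$
Kronecker blocks and no Jordan blocks. For almost all $s$, the element $y+sb$ is regular in $\g$, and then
the vectors $\dd_{y+sb}F_j$ span $\el^{y+sb}$. Therefore $\dim K'=\frac12(\dim\el+l)$.

The forms $\hat x+s\hat a$ on $\g_\BC$ have corank $l$ for all $s\in\BC$. So there are $l$ Kronecker
blocks, and $\hat a$ is the degenerate form in each Jordan block. Hence $\el_\BC=\ker\hat a$ is the sum of
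$l$ lines in the Kronecker blocks and of one plane in each Jordan block. The restriction of $\hat x$ to
$\el_\BC$ has corank $l$, because $y$ is regular in $\el$, and the $l$ lines lie in its kernel. Thus all
Jordan blocks are two-dimensional, and their sum has dimension $\dim\el-l$. It follows that
\[
   \dim K=\tfrac12(\dim\g-\dim\el)+l,\qquad \dim(K\cap\el)=l .
\]
So $\dim(K+K')\ge\bb(\g)$. Equality holds because $K+K'$ is isotropic and $x$ is regular.
\end{proof}

\subsection{Integrals on $T^*(G/H)$}
Write $T^*(G/H)=G\times_H\me$. The moment map is $\mu[g,x]=gx$. An $H$-invariant function $f$ on an open
subset of $\g$ defines a $G$-invariant function $\tilde f[g,x]=f(x)$, which depends only on $f|_\me$. Up
to sign, the maps $f\mapsto\tilde f$ and $p\mapsto p\circ\mu$ preserve Poisson brackets, and
$\{\tilde f,p\circ\mu\}=0$; see e.g.~\cite{bj04}. The Hamiltonian $\frac12(x,x)$ of the normal metric is of
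both types. Hence all functions $\tilde f$ and $p\circ\mu$ are integrals.

\begin{lm}\label{lm:flow}
Suppose that $\me$ contains a regular element. Let $f_1,\dots,f_n$, where $n=\bb(\g)-\dim\h$, be commuting
quotients of $H$-invariant polynomials on $\g$, whose restrictions to $\me$ are defined and algebraically
independent. Then the normal geodesic flow on $G/H$ is rationally integrable. It is polynomially integrable
if the $f_i$ are polynomials.
\end{lm}
\begin{proof}
Take a regular $x\in\me$ at which the functions $f_i|_\me$ have independent differentials. By {\sf (K2)},
there is a regular $a\in\g$ such that $x+\BC a$ does not meet $\g_\sing$. Here $\g^a$ is abelian, so
$\dim\dd_x\cF_{a,a}=\bb(\g)$ by Lemma~\ref{lm:shift}. Choose $\bb(\g)-l$ polynomials $p_j\in\cF_{a,a}$
whose differentials at $x$ are independent modulo $\g^x$. Their restrictions to $Gx$ are independent at $x$.

The functions $\tilde f_i$ and $p_j\circ\mu$ commute, and their number is $\dim G/H$. Restricting a linear
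relation between their differentials at $[e,x]$ first to the $G$-orbit and then to the fibre $\me$, we see that
it is trivial. By analyticity, the functions are independent on a dense open set.
\end{proof}

\section{A criterion for integrability}
\label{sect:crit}

\noindent
The following lemma isolates what we take from~\cite{py}. In the situation of Theorem~\ref{thm:crit}, it is a
form of the invariance of involutivity under the St\"ackel transform~\cite[Prop.~1]{sb}.

\begin{lm}\label{lm:subst}
Let $U$ be a real vector space and $\cP$ a set of polynomials on $U\times\g$. For $a\in U$, let $L(a,x)$ be
the span of the vectors $\dd_xP(a,\cdot)$ with $P\in\cP$. Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a
smooth map from an open subset of $\g$ to $U$. Suppose that, for each $x$ in this subset, $L(\alpha(x),x)$
is $\hat x$-isotropic and contains all $\dd_x\alpha_i$. Then the functions $\alpha_i$ and
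$P^\alpha(x):=P(\alpha(x),x)$ commute, and their differentials at $x$ span $L(\alpha(x),x)$.
\end{lm}
\begin{proof}
Both assertions follow from the chain rule
\[
   \dd_xP^\alpha=\dd_xP(a,\cdot)+\sum_i\frac{\partial P}{\partial a_i}(a,x)\,\dd_x\alpha_i,
   \qquad a=\alpha(x). \qedhere
\]
\end{proof}

\begin{ex}
Take $U=\te$ and $\alpha(x)=x_\te$, and let $\cP$ consist of the coefficients of the polynomials
$F_j(x+sa)$. For generic $(a,x)$ one has $\te\subset L(a,x)$, and the $P^\alpha$ span the same space as the
bi-homogeneous components of the $F_j$. This is the construction of~\cite{py}. If $\te$ is replaced with a
non-abelian subalgebra, then the components of $\alpha$ do not commute, and the lemma cannot apply.
\end{ex}

\begin{df}
An $H$-submodule $U\subset\g$ is {\it admissible\/} if the stabiliser $H_a$ acts trivially on $\g^a$ for all
$a$ in a dense open subset of $U$.
\end{df}

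If $H$ is connected, then $U=\h$ is admissible. Indeed, for generic $a\in\h$, the group $H_a$ is a maximal
torus of $H$, and $\g^a$ is its centraliser in $\g$.

\begin{thm}\label{thm:crit}
Let $U\subset\g$ be an admissible $H$-submodule. Suppose that
\begin{itemize}
\item[\sf (C1)] $U_\BC\cap[\g_\BC,x]=0$ for some regular $x\in\me_\BC$;
\item[\sf (C2)] for each $\xi\in\g_\BC$, the set $(\xi+\me_\BC)\cap\g_\sing$ has codimension at least $2$ in
$\xi+\me_\BC$.
\end{itemize}
Then there are $\Delta\in\BR[\g]$, with $\Delta|_\me\ne0$ and $\Delta^2\in\BR[\g]^H$, and a Poisson
commutative subalgebra $\cZ\subset\BR[\g]^H[\Delta^{-2}]$ whose restriction to $\me$ has transcendence
degree at least $\bb(\g)-\dim\h$. Consequently, the normal geodesic flow on $G/H$ is rationally integrable.
\end{thm}
\begin{proof}
{\it Step 1. The family of shifts.} Let $k$ be the minimum of $\dim\g^a$ over $a\in U$. Write
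$\det(t-\ad a)=t^kq_a(t)$ and $\delta(a)=q_a(0)$. Since $\ad a$ is semisimple, we have
\[
    q_a(\ad a)=\delta(a)\,\pi_a\qquad\text{whenever }\delta(a)\ne0 .
\]
Choose $a_0\in U$ such that $\delta(a_0)\ne0$, the group $H_{a_0}$ acts trivially on $\el:=\g^{a_0}$, and
$\dim\dd_{a}\BR[U]^H$ attains its maximum at $a=a_0$. The invariants of a compact group separate its
orbits, so the constant rank theorem gives
\begin{equation}\label{eq:inv}
     \dim\dd_{a_0}\BR[U]^H=\dim U-\dim Ha_0 .
\end{equation}
Fix $b_0\in\el$ that is regular in $\g$. There is an $H$-equivariant polynomial map $\beta:U\to\g$ with
$\beta(a_0)=b_0$. Indeed, the values of such maps at $a_0$ form a linear subspace. The map
$ha_0\mapsto hb_0$ is well defined and continuous on $Ha_0$. Approximating it uniformly by polynomial maps
and averaging over $H$, we see that $b_0$ lies in the closure of this subspace, and hence in the subspace.

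Let $\cP$ consist of the coefficients in $s$ of
\[
     F_j(x+sa),\qquad F_j\bigl(q_a(\ad a)(x+s\beta(a))\bigr)\qquad(1\le j\le l).
\]
These are $H$-invariant polynomials on $U\times\g$. If $\delta(a)\ne0$, then they differ from the
generators~\eqref{eq:shifts} with $b=\pi_a\beta(a)$ by nonzero scalars. So $L(a,x)=\dd_x\cF_{a,b}$, and this
space is $\hat x$-isotropic by Lemma~\ref{lm:shift}{\sf (i)}.

{\it Step 2. The base point.} Let $u_1,\dots,u_m$ be a basis of $U$. By {\sf (C1)} and {\sf (K1)}, the
$m\times l$ matrix with entries $(u_i,\dd_xF_j)$ has rank $m$ at some point of $\me_\BC$. Choose a set $J$
of $m$ indices such that
\[
     \Delta(x):=\det\bigl((u_i,\dd_xF_j)\bigr)_{1\le i\le m,\ j\in J}
\]
is not identically zero on $\me$. Since $H$ acts orthogonally on $U$, the square $\Delta^2$ is $H$-invariant.

By {\sf (C2)}, the pairs $(x,s)\in\me_\BC\times\BC$ with $x+sa_0\in\g_\sing$ form a set of dimension less
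than $\dim\me$. So $x+\BC a_0$ does not meet $\g_\sing$ for generic $x\in\me$.

The orthogonal complement of $\pi_{a_0}(\me)$ in $\el$ is $\h\cap\el=\mathsf{Lie}(H_{a_0})$, which is central
in $\el$. Therefore $\pi_{a_0}(\me)\supset[\el,\el]$. The set $\el_\sing+\BC b_0$ is not dense in $\el_\BC$ by
{\sf (K2)}, and it is stable under translations by the centre. So $\pi_{a_0}(x)+\BC b_0$ does not meet
$\el_\sing$ for generic $x\in\me$.

Fix $x_0\in\me$ with both properties and with $\Delta(x_0)\ne0$. By Lemma~\ref{lm:shift}{\sf (ii)}, the
space $L:=L(a_0,x_0)$ has dimension $\bb(\g)$.

{\it Step 3. The variable shift.} Put $c_j=(a_0,\dd_{x_0}F_j)$. For $\Delta(x)\ne0$, define
$\alpha(x)=\sum\alpha_i(x)u_i\in U$ by
\begin{equation}\label{eq:alpha}
     (\alpha(x),\dd_xF_j)=c_j\qquad(j\in J).
\end{equation}
Then $\Delta\alpha_i\in\BR[\g]$ and $\alpha(x_0)=a_0$. The map $\alpha$ is $H$-equivariant, because the
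solution of~\eqref{eq:alpha} is unique.

The polynomial $Q_j(a,x)=(a,\dd_xF_j)$ is the coefficient of $s$ in $F_j(x+sa)$, so it belongs to $\cP$.
Differentiating~\eqref{eq:alpha}, we obtain
\[
     \sum_i(u_i,\dd_xF_j)\,\dd_x\alpha_i=-\dd_xQ_j(a,\cdot)\big|_{a=\alpha(x)}\in L(\alpha(x),x)
     \qquad(j\in J).
\]
As $\Delta(x)\ne0$, each $\dd_x\alpha_i$ lies in $L(\alpha(x),x)$. Thus Lemma~\ref{lm:subst} applies in a
neighbourhood of $x_0$. The rational functions $\alpha_i$ and $P^\alpha$ commute there, and hence identically.

Let $\cZ$ be generated by the $P^\alpha$ with $P\in\cP$ and the $p\circ\alpha$ with $p\in\BR[U]^H$. This is
a Poisson commutative subalgebra of $\BR[\g]^H[\Delta^{-2}]$.

{\it Step 4. Completeness on $\me$.} Put $L'=\dd_{x_0}\cZ$, and let $E$ be the span of the vectors
$\dd_{x_0}\alpha_i$. By Lemma~\ref{lm:subst}, $L'+E=L$. The surjection $U^*\to E$ defined by $\alpha$ takes
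$\dd_{a_0}\BR[U]^H$ into $L'$. In view of~\eqref{eq:inv},
\[
      \dim L'\ge\bb(\g)-\dim Ha_0 .
\]
Suppose that $\xi\in L'\cap\h$. Since $L$ is isotropic,
\[
     0=\hat x_0(\xi,\dd_{x_0}\alpha_i)=([x_0,\xi],\dd_{x_0}\alpha_i)\qquad\text{for all } i.
\]
So the derivative of $\alpha$ at $x_0$ along $[\xi,x_0]$ is zero. By equivariance, this derivative equals
$[\xi,a_0]$. Hence $\dim(L'\cap\h)\le\dim H_{a_0}$.

The differentials at $x_0$ of the restrictions to $\me$ of elements of $\cZ$ span the orthogonal projection of
$L'$ to $\me$. Its dimension is at least
\[
     \bb(\g)-\dim Ha_0-\dim H_{a_0}=\bb(\g)-\dim\h .
\]
The last assertion of the theorem now follows from Lemma~\ref{lm:flow}.
\end{proof}

\begin{rmk}\label{rem:poles}
If $\dim H>0$, then the direction of the shift must have singularities, unless it is fixed by $\h$. To see this,
let $\cO\subset\g$ be an adjoint orbit and $\alpha:\cO\to U$ a smooth $H$-equivariant map with commuting
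components $\alpha_u=(\alpha,u)$. For $\xi\in\h$, regarded as a linear function, and $v=[\xi,u]$, we have
$\{\xi,\alpha_u\}=\pm\alpha_v$. Integration with respect to the Liouville measure gives
\[
    \int_\cO\alpha_v^2=\pm\int_\cO\{\xi,\alpha_u\}\,\alpha_v=\pm\int_\cO\xi\,\{\alpha_u,\alpha_v\}=0 .
\]
Thus $\alpha$ takes values in $U^\h$. This limits the method, but it does not disprove the polynomial
conjecture.
\end{rmk}

\section{Subgroups of small dimension}
\label{sect:small}

\noindent
Conditions {\sf (C1)} and {\sf (C2)} turn out to follow from dimensions alone.

\begin{thm}\label{thm:main}
Let $U\subset\g$ be an admissible $H$-submodule and $\g_1$ a simple ideal of $\g$ of rank $r$. Suppose that
the projection $\g\to\g_1$ is injective on $\h$ and on $U$, and that
\[
     \dim\h<r,\qquad\dim U\le r .
\]
Then {\sf (C1)} and {\sf (C2)} hold. Hence the geodesic flow of every normal metric on $G/H$ is rationally
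integrable.
\end{thm}

Until the end of the proof, all groups and spaces are complexified, and we omit the subscript $\BC$.

\begin{lm}\label{lm:orbit}
Let $\es$ be a simple Lie algebra of rank $r$ and $\te\subset\es$ a Cartan subalgebra.

{\sf (i)} If $\cO\subset\es$ is a nonzero adjoint orbit, then $\dim\cO\ge2r$ and
$\dim(\cO\cap\te^\perp)\le\dim\cO-r$.

{\sf (ii)} If $V\subset\es$ is a subspace with $\dim V\le r$, then $V\cap g\te^\perp=0$ for a generic element
$g$ of the adjoint group.
\end{lm}
\begin{proof}
{\sf (i)} Let $T$ be the torus of the adjoint group with Lie algebra $\te$. It acts faithfully on $\cO$, since
$\cO$ spans $\es$. The moment map of this action is the projection $\cO\to\te$, and its zero fibre is
$\cO\cap\te^\perp$. For $y\in\cO$, the stabiliser $\te_y$ is an intersection of root hyperplanes. So $\cO$ is a
finite union of sets
\[
     Y_S=\{y\in\cO\mid\te_y=\mathsf{Lie}(S)\},
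\]
where $S\subset T$ is a subtorus. Put $k=\dim S$. The set $Y_S$ is open in the fixed locus $\cO^S$, which is
smooth and symplectic. At a fixed point, $S$ acts faithfully on the tangent space to $\cO$, and the nonzero
weights come in opposite pairs. Hence $\dim Y_S\le\dim\cO-2k$. The moment map has constant rank $r-k$ on
$Y_S$. Therefore
\[
     \dim(Y_S\cap\te^\perp)\le\dim\cO-2k-(r-k)\le\dim\cO-r .
\]
We also see that $k=0$ at a generic point of $\cO$. The $T$-orbit of such a point is isotropic of dimension
$r$, whence $\dim\cO\ge2r$.

{\sf (ii)} For a nonzero $v\in V$, the set $\{g\mid g^{-1}v\in\te^\perp\}$ has codimension at least $r$ by
{\sf (i)}. It depends only on the point $[v]\in\mathbb P(V)$, and $\dim\mathbb P(V)<r$. So the union of these sets
is not dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\sf (C1)} Write $\g=\g_1\oplus\g'$ as a sum of ideals, and let $\te=\te_1\oplus\te'$ be a Cartan subalgebra.
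Orthogonal complements are now taken in $\g$. Consider the open set
\[
     \Omega=\{g\in G\mid U\cap g\te_1^\perp=0\ \text{ and }\ \h\cap g\te_1^\perp=0\}.
\]
It is non-empty by Lemma~\ref{lm:orbit}{\sf (ii)}, applied to the projections of $U$ and $\h$ to $\g_1$. It is
stable under right multiplication by the normaliser of $\te$. For $g\in\Omega$, we have $g\te_1+\me=\g$. Hence
\[
      \te(g):=\te_1\cap g^{-1}\me
\]
has constant dimension $r-\dim\h>0$.

For a root $\gamma$ of $\g_1$, the set $\Omega_\gamma=\{g\in\Omega\mid\gamma(\te(g))=0\}$ is closed in
$\Omega$. Assume that $\Omega_\gamma=\Omega$. If $n$ normalises $\te$, then $\te(gn)=n^{-1}\te(g)$. So all
Weyl group conjugates of $\gamma$ vanish on $\te(g)$. They span $\te_1^*$, since $\g_1$ is simple. This
contradicts $\te(g)\ne0$.

Thus there is $g\in\Omega$ outside all $\Omega_\gamma$. Put $\ce=g\te$. No root of $\g_1$ with respect to
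$\ce$ vanishes on $\ce\cap\me$. No root of $\g'$ does either, because the equality $g\te_1+\me=\g$ shows that
$\ce\cap\me$ projects onto $g\te'$. So $\ce\cap\me$ contains a regular element $x$. Then
$[\g,x]=\ce^\perp\subset g\te_1^\perp$, and this space meets $U$ trivially.

{\sf (C2)} Let $D=\{y\in\g\mid\g^y\cap\h\ne0\}$. This closed set is the union of the spaces $\g^u$ over
$[u]\in\mathbb P(\h)$. Each such $u$ has a nonzero component in $\g_1$, so $\dim\g^u\le\dim\g-2r$ by
Lemma~\ref{lm:orbit}{\sf (i)}. Therefore
\[
    \dim D\le\dim\h-1+\dim\g-2r=\dim\me-2(r-\dim\h)-1\le\dim\me-3 .
\]
If $y\notin D$, then $[\g,y]+\me=\g$. Hence, for $X=(\xi+\me)\setminus D$, the action map $G\times X\to\g$ is
smooth. The preimage of $\g_\sing$ is $G\times(X\cap\g_\sing)$. By {\sf (K2)}, the set $X\cap\g_\sing$ has
codimension at least $3$ in $X$. Together with the bound on $\dim D$, this proves {\sf (C2)}.
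\end{proof}

We return to compact groups.

\begin{cl}\label{cor:main}
Let $G$ be simple. The normal geodesic flow on $G/H$ is rationally integrable if either

{\sf (i)} $H$ is connected and $\dim H<\rk G$, or

{\sf (ii)} $H$ is finite and $|H|\le\rk G$.
\end{cl}
\begin{proof}
In case {\sf (i)}, take $U=\h$. In case {\sf (ii)}, let $U$ be the sum of one copy of each simple real
$H$-module occurring in $\g$. It embeds into the regular representation, so $\dim U\le|H|$. The stabiliser of a
generic point of $U$ acts trivially on $U$, and hence on $\g$. So $U$ is admissible.
\end{proof}

For instance, let $H$ be the image of a compact connected simple group in an irreducible representation $V$,
and let $G$ be a unitary, orthogonal, or symplectic group of $V$ containing $H$. Part {\sf (i)} applies if
$\dim V\ge2\dim H+2$. For each simple group, this excludes only finitely many representations. It also applies
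to every three-dimensional connected subgroup of a simple group of rank at least $4$.

\begin{ex}
Let $H=SO(3)$ act irreducibly on $\BR^9$, and let $G=SO(9)$. Then $\dim G/H=33$, $\bb(\g)=20$, and
$F_j=\tr x^{2j}$ with $1\le j\le4$. Identify $\h$ with Euclidean $3$-space, and let $v_k(x)\in\h$ be the
orthogonal projection of the matrix $x^k$ for odd $k$. Since $v_1=0$ on $\me$, we must take $J=\{2,3,4\}$.
After renaming the constants, the solution of~\eqref{eq:alpha} is
\[
   \alpha=\frac{c_3\,v_5\times v_7+c_5\,v_7\times v_3+c_7\,v_3\times v_5}{\det(v_3,v_5,v_7)} .
\]
Nonzero elements of $\h$ are regular in $\g$. So $K'\subset K$ in Lemma~\ref{lm:shift}{\sf (ii)}, and the
second series in~\eqref{eq:shifts} can be omitted. For the constants of Step~3, the $17$ invariant integrals are
$(\alpha,\alpha)$ and the coefficients of $s^k$ in
\[
     \tr\bigl(x+s\alpha(x)\bigr)^{2j},\qquad 1\le j\le4,\quad 0\le k<2j,\quad k\ne1 .
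\]
The other $16$ integrals are the Noether integrals of Lemma~\ref{lm:flow}.
\end{ex}

By~\cite[Sect.~1]{y}, the transcendence degree of a Poisson commutative subalgebra of $\BR[\g]^H$ is at most
$\bb(\g)-\bb(\h)+\rk\h$. Rational invariants attain this number.

\begin{cl}\label{cor:field}
Let $G$ be simple and $H$ connected, with $\dim H<\rk G$. Then $\BR(\g)^H$ contains a Poisson commutative
subfield of transcendence degree $\bb(\g)-\bb(\h)+\rk\h$.
\end{cl}
\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:crit} to the diagonal subgroup $H\subset G\times H$, with
$\g_1=\g$ and $U$ the diagonal copy of $\h$. The orthogonal complement of the diagonal is
$\me'=\{(x,-x_\h)\mid x\in\g\}$. For $f\in\cZ$, put $\bar f(x)=f(x,-x_\h)$.

The invariant functions $f(x,y)$ and $\bar f(x)$ on $\g\oplus\h$ agree on $\me'$. By
Section~\ref{sect:prelim}, the restriction to $\me'$ of the bracket of two invariants depends only on their
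restrictions. So the functions $\bar f$ commute on $\g$. The number of algebraically independent ones is at
least $\bb(\g)+\bb(\h)-\dim\h=\bb(\g)-\bb(\h)+\rk\h$.
\end{proof}

\begin{cl}\label{cor:stable}
Let $H\subset G\subset SU(n)$ be arbitrary closed subgroups, with $G$ connected, and let $N>2n^2$. Then
$G/H\times SU(N)$ carries a normal homogeneous metric whose geodesic flow is rationally integrable.
\end{cl}
\begin{proof}
Place $SU(n)$ in the upper left corner of $SU(N)$, and embed $H$ diagonally into $G\times SU(N)$. The map
$(g,k)H\mapsto(gH,kg^{-1})$ identifies the quotient with $G/H\times SU(N)$. Let
$U\subset\mathfrak{su}(2n)\subset\mathfrak{su}(N)$ consist of the matrices whose two diagonal $n\times n$ blocks
vanish. As an $H$-module, $U$ is the space of complex $n\times n$ matrices with the action by left
multiplication. A generic stabiliser is trivial, and $\dim\h<\dim U=2n^2\le N-1$. So Theorem~\ref{thm:main}
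applies with $\g_1=\mathfrak{su}(N)$.
\end{proof}

\section{Polynomial integrals and fundamental groups}

\noindent
The obstruction of Remark~\ref{rem:poles} disappears for finite groups. For those that normalise a maximal
torus, the shift $x\mapsto x_\te$ gives polynomial integrals, and this is enough to determine the possible
fundamental groups. A geodesic flow is {\it analytically integrable\/} if the metric is real-analytic and there is
a complete family of commuting real-analytic integrals.

\begin{thm}\label{thm:pi}
For a group $\Pi$, the following conditions are equivalent.
\begin{itemize}
\item[\sf (i)] $\Pi$ is finitely generated and has an abelian subgroup of finite index.
\item[\sf (ii)] $\Pi$ is the fundamental group of a closed locally symmetric space whose geodesic flow is
polynomially integrable.
\item[\sf (iii)] $\Pi$ is the fundamental group of a closed manifold with an analytically integrable geodesic
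flow.
\end{itemize}
\end{thm}
\begin{proof}
Clearly {\sf (ii)} implies {\sf (iii)}, and Taimanov's theorem~\cite{ta} says that {\sf (iii)} implies {\sf (i)}.

Assume {\sf (i)}. Choose a normal subgroup $A\simeq\BZ^d$ with a finite quotient $\Gamma$. Since
$H^2(\Gamma,A\otimes\BR)=0$, the translation action of $A$ on $\BR^d=A\otimes\BR$ extends to an affine action
of $\Pi$. Its linear part factors through $\Gamma$, so it preserves a Euclidean metric. Two copies of the
regular representation embed $\Gamma$ into $G=SU(2|\Gamma|)$ by permutation matrices. These normalise the
diagonal Cartan subalgebra $\te$.

Let $\Pi$ act on $\BR^d\times G$, on the second factor by right translations through $\Gamma$. The action is
isometric, properly discontinuous, and cocompact. It is free, because an element with a fixed point lies in $A$.
So $M=(\BR^d\times G)/\Pi$ is a closed locally symmetric space with $\pi_1(M)=\Pi$.

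By~\cite[Corollary~2.2, Theorem~3.2]{py}, the bi-homogeneous components of the $F_j$ with respect to
$\g=\te\oplus\te^\perp$ commute, and $\bb(\g)$ of them are algebraically independent. They are
$\Gamma$-invariant, since $\Gamma$ preserves the decomposition. Lemma~\ref{lm:flow} gives $\dim G$ independent
commuting polynomial integrals on $T^*(G/\Gamma)$, which we lift to $T^*G$. Add $d$ algebraically independent
$\Gamma$-invariant polynomials in the momenta of $\BR^d$. All these functions are $\Pi$-invariant, and they
form a complete commuting family of integrals on $T^*M$.
\end{proof}

\begin{rmk}
Condition {\sf (C1)} forces $\dim U\le\rk\g$. So a different family of shifts is needed for subgroups such as
$SU(n)\subset SU(\Lambda^2\BC^n)$, where every nonzero submodule of $\g$ is too large for $n\ge5$.

The main remaining question is whether the denominators can be avoided by another construction. The spaces
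$SO(2n+1)/SO(3)$, with $SO(3)$ irreducible and $n\ge4$, are natural test cases: any obstruction to the
conjecture of~\cite{bj04} for them has to distinguish polynomial integrals from rational ones.
\end{rmk}

\end{document}
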